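\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\LARGE\bf Superconnections and the Higgs Mass}\\[12mm]
{\bf Abstract}
\end{center}
\begin{quote}
For the group $U(2)$ and the superbundle $\bw\CC^2$, Roepstorff's superconnection action
predicts $m_H=2m_W$. We determine the classical ground states and all scalar masses of this
action for every compact gauge group, every complex superbundle, and all central charges. A
nondegenerate Higgs boson that gives mass to three vector bosons, and is not accompanied by
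massless scalars, is then subject to an alternative. Either it is a flat direction of the
potential, or
$$(1-m_H^2/M^2)\,m_H^2\le 4N\,m_W^2\le m_H^2 .$$
Here the positive integer $N$ is the isospin index of the superbundle and $M$ is the mass scale
of any further massive vector bosons. Hence no choice of group or bundle yields $0<m_H<2m_W$.
We list the broken phases of the $U(n)$ model whose vacuum is unique up to gauge, and extend
the ratio $3:4:12$ to all $n$. A $U(3)\times U(2)$ model containing the gluons realizes both
sides of the alternative. Only the flat side can be matched to the running couplings of the
standard model.
\end{quote}

\section{Introduction}
The idea of treating the Higgs field as the odd part of a connection goes back to Ne'eman and
Fairlie [1]. It found its geometric setting in Quillen's theory of superconnections [2][3], and
its attraction is that it ties the Higgs self-coupling to the gauge coupling. In Roepstorff's
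version [4], the Higgs field is an arbitrary odd skew-adjoint endomorphism of an exterior
bundle, and the action is the squared norm of the curvature shifted by central charges. He
solved the $U(1)$ and $U(2)$ models and obtained for the latter
\begin{equation}
 \sin^2\theta=1/4,\qquad m_W^2:m_Z^2:m_H^2=3:4:12 . \label{old}
\end{equation}
The measured value of $m_H^2/m_W^2$ is about $2.4$ rather than $4$. Several ways of obtaining
a lower value are known.

One way is to confine the Higgs field to a chosen doublet, embedded in the odd endomorphisms
with adjustable coefficients. This gives $\sqrt2\,m_W\le m_H\le2m_W$ in a leptonic model [5],
and the lower bound persists when quarks are added [6]. Dubois-Violette and Todorov take the
doublet from a Clifford algebra, and with a further normalization condition Todorov arrives at
$m_H^2=\frac52m_W^2$, close to experiment [7].

Another way is to add fields and to read the relations as boundary conditions at a high scale.
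Aydemir et al.\ [8] find about 170 GeV for the superalgebra $su(2|1)$ and accommodate the
observed mass in an $su(2|2)$ extension. An extra singlet serves the same purpose in
noncommutative geometry [9]. Finally, one may generalize the scalar product that defines the
action, at the price of turning the prediction into an inequality [10].

Each of these results concerns a particular bundle. They leave open what the unmodified action
can produce when the group and the bundle are free, and one might expect enough heavy fields to
make any Higgs mass possible. In the present paper we show that this is not so. With the Higgs
field and the scalar product left as in [4], the ratio $m_H^2/4m_W^2$ is either zero or, up to
a controlled mixing with heavy vector bosons, a positive integer. The prediction (\ref{old}) is
the lowest nonzero member of this series. The proof rests on a complete solution of the vacuum
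problem in Section 3 and is given in Section 4. Sections 5 and 6 treat the exterior bundles.
To our knowledge the alternative and the classification of Section 5 are new.

Some ingredients are old. Singular values are the usual tool for matrix potentials, the ordered
pairing found below is that of von Neumann's trace inequality, and the absence of false vacua
has a counterpart in the theory of moment maps [11]. Flat directions due to an accidental
symmetry are Weinberg's pseudo-Goldstone bosons [12]. That they can explain the observed Higgs
mass was proposed, outside the superconnection framework, in [13].

\section{Superbundles and the Euclidean Action}
Let a compact Lie group $G$ act unitarily on a finite-dimensional complex superspace
$E=E^+\oplus E^-$, preserving the grading. The induced representation $a\mapsto\hat a$ of its
Lie algebra $\g$ is assumed faithful. On the superbundle with fibre $E$ over flat Euclidean
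spacetime we consider superconnections
$$
 \DD=d+\hat A+L,\qquad L=\begin{pmatrix}0&i\Phi^*\\ i\Phi&0\end{pmatrix},\qquad
 \Phi(x)\in\Hom(E^+,E^-),
$$
with no restriction on $\Phi$. We write $|\Phi|^2=\Tr\Phi^*\Phi$, and denote the action of the
group and of its Lie algebra by $u\cdot\Phi=u^-\Phi(u^+)^{-1}$ and
$a\cdot\Phi=\hat a^-\Phi-\Phi\hat a^+$.

Let $C=\mathrm{diag}(C^+,C^-)$ be selfadjoint and commute with $G$. Its eigenvalues are the
{\em central charges}; we absorb in them the factor $\mu^2$ of [4]. With $\FF=\DD^2$ the action is
\begin{equation}
 S=\tfrac12\|\FF+C\|^2=\int d\tau\,\Big(\tfrac14\sum_{\mu\nu}q(F_{\mu\nu})
 +\sum_\mu|\partial_\mu\Phi+A_\mu\cdot\Phi|^2+V(\Phi)\Big), \label{S}
\end{equation}
where $q(a)=-\Tr\hat a^2$ and
\begin{equation}
 V(\Phi)=\tfrac12\Tr(\Phi^*\Phi-C^+)^2+\tfrac12\Tr(\Phi\Phi^*-C^-)^2 . \label{V}
\end{equation}
An overall coupling constant in front of $S$ would not affect the masses.

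Let $\Phi_c$ be a minimum of $V$ and $G_0$ its stabilizer, the residual gauge group. The squared
masses of the vector bosons are the eigenvalues of
\begin{equation}
 Q(a)=2\,|a\cdot\Phi_c|^2
\end{equation}
relative to $q$. The squared scalar masses are the eigenvalues, relative to $|X|^2$, of the
second-order term $V_2(X)$ of $V(\Phi_c+X)$. The modes in $\g\cdot\Phi_c$ can be gauged away.
Those orthogonal to them, for the real scalar product $\mathrm{Re}\Tr X^*X'$, are the
{\em physical scalars}.

The potential usually has more symmetry than the action. It is invariant under the group $K$ of
all even unitary operators that commute with $C$. This is the product of the unitary groups of
the eigenspaces of $C^+$ and $C^-$. It is connected and contains the image of $G$.

\section{Stationary Points and Scalar Masses}
A constant field is stationary if
\begin{equation}
 2\Phi\Phi^*\Phi-\Phi C^+-C^-\Phi=0 . \label{stat}
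\end{equation}
Multiplying on the left by $\Phi^*$ shows that $\Phi^*\Phi\,C^+$ is selfadjoint, so that
$\Phi^*\Phi$ commutes with $C^+$. Choose an orthonormal basis $e_j$ of $E^+$ with
$$
 C^+e_j=\alpha_je_j,\qquad \Phi^*\Phi\,e_j=s_j^2e_j,
$$
where $s_j>0$ for $j\le r$ and $s_j=0$ otherwise. The vectors $f_j=\Phi e_j/s_j$, $j\le r$, are
orthonormal, and (\ref{stat}) says that $C^-f_j=(2s_j^2-\alpha_j)f_j$. We complete them to an
orthonormal basis of $E^-$ with $C^-f_i=\beta_if_i$. Then
\begin{equation}
 \Phi=\sum_{i\le r}s_i\,f_ie_i^*,\qquad 2s_i^2=\alpha_i+\beta_i . \label{svd}
\end{equation}
Basis vectors with index at most $r$ will be called {\em condensed}.

Put $X_{ij}=f_i^*Xe_j$, and $s_i=0$ for all $i>r$. Expanding (\ref{V}) gives
\begin{align*}
 V_2(X)&=\Tr(\Phi^*X+X^*\Phi)^2+2\Tr\Phi^*\Phi X^*X-\Tr X^*XC^+-\Tr XX^*C^-\\
 &=\sum_{i,j}(2s_i^2+2s_j^2-\alpha_j-\beta_i)|X_{ij}|^2
   +2\sum_{i,j\le r}s_is_j\,\mathrm{Re}\,(X_{ij}X_{ji}) .
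\end{align*}
The only mixing occurs between $X_{ij}$ and $\overline{X_{ji}}$. For $i<j\le r$ it is governed by
the matrix
$$
 \begin{pmatrix}\alpha_i+\beta_j&2s_is_j\\ 2s_is_j&\alpha_j+\beta_i\end{pmatrix},
$$
whose trace is $2(s_i^2+s_j^2)$ and whose determinant is
$\Delta_{ij}=(\alpha_i-\alpha_j)(\beta_i-\beta_j)$. The full scalar spectrum is therefore
\begin{equation}
\begin{array}{l|l|l}
 \text{mode}&\text{range}&\text{mass}^2\\ \hline
 \mathrm{Re}\,X_{ii}& i\le r& 4s_i^2\\
 \mathrm{Im}\,X_{ii}& i\le r& 0\\
 X_{ij},\ \overline{X_{ji}}& i<j\le r& s_i^2+s_j^2\pm\big((s_i^2+s_j^2)^2-\Delta_{ij}\big)^{1/2}\\
 X_{ij}& i\le r<j& \alpha_i-\alpha_j\\
 X_{ij}& j\le r<i& \beta_j-\beta_i\\
 X_{ij}& i,j>r& -\alpha_j-\beta_i
\end{array}\label{table}
\end{equation}
The modes in the first line will be called {\em radial}. Those in the last four lines are
complex fields, so their eigenvalues come with even real multiplicity.

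Suppose now that $V_2\ge0$. By the third line, $\Delta_{ij}\ge0$, so the condensed pairs can be
ordered in such a way that both $\alpha_i$ and $\beta_i$ are nonincreasing. By the fourth and
fifth lines, the remaining charges can be appended without disturbing this order. By the last
line, $\alpha_{r+1}+\beta_{r+1}\le0$ if both exist. The numbers $r$, $\alpha_i$, $\beta_i$, $s_i$
are thus determined by $C$ alone, and any two such points differ by a change of eigenbases, i.e.,
by an element of $K$. Since $V$ tends to infinity with $|\Phi|$, its global minimum is attained,
and it is one of these points. We have shown:
\begin{quote}\em
Arrange the eigenvalues $\alpha_i$ of $C^+$ and $\beta_i$ of $C^-$ in nonincreasing order, and let
$r$ be the number of indices with $\alpha_i+\beta_i>0$. The ground states are the fields
(\ref{svd}). They form one $K$-orbit $\cV$, there are no other local minima, and the scalar masses
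are given by (\ref{table}).
\end{quote}

We also need the zero modes. Let $\cT$ be the tangent space of $\cV$ at $\Phi_c$, and let $\cR$ be
the complex space of zero modes in the last line of (\ref{table}). Then
\begin{equation}
 \ker V_2=\cT\oplus\cR . \label{ker}
\end{equation}
Indeed, tangent vectors are zero modes and have no entries with $i,j>r$. Conversely,
$\mathrm{Im}\,X_{ii}$ is produced by changing the phase of $f_i$. A block in the third, fourth or
fifth line has at most one complex zero mode, and has one exactly when a condensed vector shares
its charge with the other vector of the same parity. The unitary rotations of these two vectors
lie in $K$ and supply two real tangent directions within the block. This proves (\ref{ker}). It
also shows that $\dim\cV=r+2p$, where $p$ is the number of such degenerate blocks.

\section{The Higgs Mass}
Fix a ground state and a real physical scalar $H$ of definite mass $m_H$. We assume two properties
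which the Higgs boson has in the standard model:
\begin{itemize}
\item[(H1)] No other physical scalar has the mass $m_H$, a complex field counting as two, and no
other physical scalar is massless.
\item[(H2)] If $m_H>0$, exactly three vector bosons become massless when the component of $\Phi_c$
along $H$ is set to zero.
\end{itemize}
Nothing else is assumed about the number, charges or masses of the remaining fields.

If $m_H=0$, the physical zero modes span a real line. The space $\cR$ is complex and orthogonal to
$\g\cdot\Phi_c\subset\cT$, hence $\cR=0$. By (\ref{ker}), $H$ is tangent to $\cV$.

Let now $m_H>0$. A simple positive eigenvalue can only come from the first line of (\ref{table}).
So $H$ is a radial mode, with index $k$ say, $m_H=2s$ where $s=s_k$, and no other $s_j$ equals $s$.
We write
$$
 \Phi_c=\Phi_1+s\,\xi,\qquad \xi=f_ke_k^* ,
$$
and let $G_1$ be the stabilizer of $\Phi_1$, with Lie algebra $\g_1$. The splitting is canonical,
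since $s\xi$ is the part of $\Phi_c$ that belongs to the singular value $s$. Hence
$G_0\subset G_1$, and (H2) states that $\dim G_1/G_0=3$.

We first show that $H$ belongs to a doublet. The spaces
$$
 B^+=\ker\Phi_1\cap\ker(C^+-\alpha_k),\qquad B^-=\ker\Phi_1^*\cap\ker(C^--\beta_k)
$$
are invariant under $G_1$. One of them is a line, for otherwise there would be indices $i,j>r$
with $\alpha_j+\beta_i=2s^2>0$. Every unit vector $\xi'$ of $\cB=\Hom(B^+,B^-)$ therefore has rank
one, and $\Phi_1+s\xi'$ is a ground state. By (H1) we have $\cT=\g\cdot\Phi_c$, so the gauge orbit
is open and closed in the connected manifold $\cV$. Thus $u\cdot\Phi_c=\Phi_1+s\xi'$ for some
$u\in G$. As the splitting is canonical, $u\in G_1$ and $u\cdot\xi=\xi'$. It follows that $G_1/G_0$
is the unit sphere of $\cB$, and by (H2), $\cB\cong\CC^2$.

The image of $\g_1$ in $\mathbf u(\cB)=\mathbf{su}(2)\oplus\mathbf u(1)$ has dimension at least
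three, and so projects onto $\mathbf{su}(2)$. The kernel of the resulting map
$\g_1\to\mathbf{su}(2)$ is an ideal $\g_2$ whose elements $b$ act on $\cB$ as scalars
$\frac i2Y(b)$. Its $q$-orthogonal complement in $\g_1$ is an ideal isomorphic to
$\mathbf{su}(2)$, the weak isospin, for which $\cB$ is a doublet. Let $I_1,I_2,I_3$ be its Hermitian
generators on $E$, chosen so that $\xi$ has $I_3=\frac12$. Summing over the isospin multiplets $j$
contained in $E$, we obtain the {\em index}
\begin{equation}
 N=2\Tr I_3^2=\sum_j\binom{2j+2}{3}, \label{N}
\end{equation}
a positive integer. Each doublet contributes 1 and each triplet 4.

Put $P(a)=2s^2|a\cdot\xi|^2$ for $a\in\g$. If $a\in\g_1$ and $\hat a=i\sum_la^lI_l+\hat b$, then
$$
 q(a)=\frac N2\sum_l(a^l)^2+q(b),\qquad
 P(a)=\frac{s^2}2\Big((a^1)^2+(a^2)^2+\big(a^3+Y(b)\big)^2\Big).
$$
The coupling constants are $g^2=2/N$ and $g'^2=\max\,Y(b)^2/q(b)$ (zero if $\g_2=0$), and
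$\tan\theta=g'/g$. The nonzero eigenvalues of $P$ on $\g_1$ are $s^2g^2/2$, twice, and
$s^2(g^2+g'^2)/2$, that is,
\begin{equation}
 \frac{m_H^2}{4N},\qquad\frac{m_H^2}{4N},\qquad\frac{m_H^2}{4N\cos^2\theta}. \label{eig}
\end{equation}

It remains to control the mixing with the other vector bosons. Let $Q_1(a)=2|a\cdot\Phi_1|^2$. We
claim that
\begin{equation}
 Q=Q_1+P,\qquad 0\le P\le m_H^2\,q . \label{split}
\end{equation}
The matrices $a\cdot\xi$ and $a\cdot\Phi_1$ can both be nonzero only in the entries $(j,k)$ and
$(k,j)$ with $j\le r$, $j\ne k$. There they equal $\hat a^-_{jk}$ and $-s_j\hat a^+_{jk}$,
respectively $-\hat a^+_{kj}$ and $s_j\hat a^-_{kj}$. Since $\hat a$ commutes with $C$, a cross term
requires $\alpha_j=\alpha_k$ and $\beta_j=\beta_k$, hence $s_j=s$, which is excluded. Moreover,
$|a\cdot\xi|^2\le(|\hat a^-f_k|+|\hat a^+e_k|)^2\le2q(a)$. This proves (\ref{split}).

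Let $M^2$ be the smallest nonzero eigenvalue of $Q_1$, with $M=\infty$ if $Q_1=0$, and put
$\eta=m_H^2/M^2$. On $\g_1$ we have $Q=P$. By the min-max principle, the lowest $\dim\g_1$ eigenvalues
of $Q$ are at most the corresponding eigenvalues of $P$ on $\g_1$, with equality if $M=\infty$.
The others are at least $M^2$, because $Q\ge Q_1$.

For a lower bound let $0<\eta<1$, and write $a=a'+a''$ with $a'\in\g_1$ and $a''\perp\g_1$. From
$|v+w|^2\ge(1-\eta)|v|^2-(\eta^{-1}-1)|w|^2$ and (\ref{split}),
\begin{align*}
 Q(a)&\ge M^2q(a'')+(1-\eta)P(a')-(\eta^{-1}-1)\,m_H^2\,q(a'')\\
     &=(1-\eta)P(a')+m_H^2\,q(a'').
\end{align*}
As $P\le m_H^2q$, the lowest $\dim\g_1$ eigenvalues of the last form are $1-\eta$ times those of $P$
on $\g_1$. A second use of the min-max principle makes them lower bounds for those of $Q$. For
$\eta\ge1$ these bounds hold trivially. Finally, $Q$ and the restriction of $P$ to $\g_1$ have the
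same kernel, the Lie algebra of $G_0$.

Denote by $m_W$ either of the two smallest nonzero vector masses and by $m_Z$ the third.
Comparison with (\ref{eig}) gives our main result.
\begin{quote}\em
Let $G$, $E$ and $C$ be arbitrary, and let $H$ satisfy (H1) and (H2). Then one of the following
holds.\\[1mm]
(1) $m_H=0$, and $H$ is tangent to the manifold of ground states.\\[1mm]
(2) $H$ belongs to an isospin doublet, and with the integer $N\ge1$ of (\ref{N}),
\begin{equation}
 1-\frac{m_H^2}{M^2}\ \le\ \frac{4N\,m_W^2}{m_H^2}\ \le\ 1 . \label{main}
\end{equation}
The same bounds hold with $m_Z^2\cos^2\theta$ in place of $m_W^2$. All further massive vector bosons
have mass at least $M$.\\[1mm]
In particular, $0<m_H<2m_W$ is impossible.
\end{quote}
Hypothesis (H1) cannot simply be dropped. If both doublets of the $U(2)$ model [4] condense, its two
radial modes share the value $4m_W^2$ as the sum of their squared masses. They are then accompanied
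by a massless scalar.

For the electroweak group itself no separate assumption on $H$ is needed. Suppose that
$\g=\mathbf u(2)$, that $\dim G_0=1$, and that no physical scalar is massless. Then
$r+2p=\dim\cV=3$. If $r=3$ and $p=0$, every condensed vector spans an invariant line, so that
$\mathbf{su}(2)$ annihilates $\Phi_c$, contrary to $\dim G_0=1$. Hence $r=1$. The above argument
applies to the single radial mode, with $\Phi_1=0$ and $M=\infty$, and gives
\begin{equation}
 m_W^2:m_Z^2:m_H^2=\cos^2\theta:1:4N\cos^2\theta . \label{ew}
\end{equation}
The bundle $\bw\CC^2$ has $N=1$ and $\cos^2\theta=3/4$, which is (\ref{old}). Every $N\ge1$ occurs:
add $N-1$ copies of $\CC^2$ with sufficiently negative central charge.

The alternative can also be reached from the symmetric side, in a form suited to a boundary
condition for running couplings. Suppose that $G_0$ contains an isospin group, of index $N$, and
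that the massless physical scalars form exactly one doublet $\varphi$. Let $\lambda|\varphi|^4$ be
the leading term of its potential after the massive scalars have been eliminated. By (\ref{ker}),
the doublet is the sum of $\cR$ and the orthogonal complement of $\g\cdot\Phi_c$ in $\cT$. Both
summands are invariant under $G_0$, and a doublet is irreducible over the reals, so one of them
vanishes.

If $\cR=0$, the manifold $\cV$ is locally a graph over the zero modes. Eliminating the massive
scalars then leads back to $\cV$, and the potential is constant. Otherwise $\cR$ is a space of linear
maps, between the uncondensed vectors of charges $\alpha_{r+1}$ and $\beta_{r+1}=-\alpha_{r+1}$, of
complex dimension two. Its nonzero elements have rank one, so that
$V(\Phi_c+\varphi)=V(\Phi_c)+|\varphi|^4$. The left side of (\ref{stat}) at $\Phi_c+\varphi$ is
$2\varphi\varphi^*\varphi\in\cR$, so no massive field is excited and $\lambda=1$. With $g^2=2/N$ we
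conclude that
\begin{equation}
 8\lambda/g^2=0\qquad\text{or}\qquad 8\lambda/g^2=4N . \label{bc}
\end{equation}

The first case requires a larger gauge group. There $\Phi_c\ne0$, and the vector $i\Phi_c\in\cT$ is
invariant under $G_0$. Since no physical zero mode is a singlet, $i\Phi_c=a\cdot\Phi_c$ for a unique
$a$ orthogonal to the Lie algebra of $G_0$. By uniqueness, $a$ is invariant under $G_0$. Thus $G$ has
higher rank than $G_0$, and there is a massive neutral vector boson.

\section{The $U(n)$ Higgs Model}
We return to $G=U(n)$ and $E=\bw\CC^n$ with $n\ge2$, where $C$ has the value $c_k$ on $\bw^k$.
Section 3 gives the ground states and scalar masses of every phase. Call a phase {\em rigid} if
$r\ge1$ and $\cV$ is a single gauge orbit. All other broken phases have massless physical scalars.

The Hodge star $J$ is antiunitary and satisfies $J\,\bw u=(\det u)^{-1}\bw u\,J$. The map
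$L\mapsto JLJ^{-1}$ therefore commutes with gauge transformations and identifies the phases with
charges $c_k$ and $c_{n-k}$. We classify the rigid phases up to this duality.

Call an eigenspace of $C^\pm$ {\em large} if it contains some $\bw^k$ with $0<k<n$. Its dimension is
then at least $n$, and the other eigenspaces lie in $\bw^0\oplus\bw^n$. We claim that in a rigid
phase no condensed pair $e_i,f_i$ lies in two large eigenspaces. For $n=2$ there is no large even
eigenspace, so let $n\ge3$ and assume the contrary.

In the ordered lists of charges, the first large eigenspace of each parity begins at position 1, 2
or 3. The two therefore overlap, the overlap is condensed, and the one that begins first, $U$ say,
contains $m\ge n$ condensed vectors. If $d=\dim U$, the unitary group of $U$ moves $\Phi_c$ through a
Stiefel manifold of dimension $m(2d-m)$. Since $\dim\cV\le n^2$, we must have $m=d=n$, and this
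manifold is all of $\cV$. Hence $r=n$. The partners of the vectors in $U$ then span the same space
for all ground states, so this space is invariant under $G$.

The only invariant subspaces of dimension $n$ and definite parity are $\bw^1$ and $\bw^{n-1}$. So $n$
is odd, and $\cV$ consists of a fixed multiple of all unitary maps $\bw^{n-1}\to\bw^1$. As matrices
these transform by $\Phi\mapsto(\det u)^{-1}u\Phi u^T$. The symmetric ones form a proper invariant
subset, which contradicts rigidity and proves the claim.

For odd $n$ the second position lies in large eigenspaces on both sides, so $r=1$. For even $n$ all
odd eigenspaces are large, so the condensed $e_i$ lie in $\bw^0\oplus\bw^n$ and $r\le2$.

If $r=1$, one of the two top eigenspaces is a line, and by duality we may take it to be $\bw^0$. Then
$\cV$ is a sphere in the top odd eigenspace. The group $U(n)$ is transitive on it exactly when this
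space is a single $\bw^k$ all of whose vectors are decomposable, i.e., when $k=1$, $n-1$ or $n$.

If $r=2$, the same argument, applied to the image of $\bw^0$, shows that the top odd eigenspace is
$\bw^1$ up to duality. Now $\cV$ consists of the pairs of orthogonal vectors in $\CC^n$ of two given
lengths. For $n\ge4$, $SU(n)$ is transitive on such pairs. For $n=2$ the invariant $\det\Phi$ runs
through a circle, as found in [4], and the phase is not rigid.

To compute the vector masses, let $\epsilon_k$ be the standard basis of $\CC^n$ and
$\omega=\epsilon_1\wedge\dots\wedge\epsilon_n$. Put $a=ih$, $h_k=h_{kk}$, $\sigma=\sum_kh_k$, and
$\kappa=2^{2-n}$. The trace formula $\Tr\hat a^2=2^{n-2}\big((\operatorname{tr}a)^2+
\operatorname{tr}a^2\big)$ of [4] reads
$$
 \kappa\,q(a)=\sum_kh_k^2+\sigma^2+2\sum_{k<l}|h_{kl}|^2 .
$$
The dual scalar product of two linear forms $\sum\ell_kh_k$ and $\sum\ell'_kh_k$ is thus
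\begin{equation}
 \langle\ell,\ell'\rangle=\kappa\Big(\sum_k\ell_k\ell'_k-\frac1{n+1}\sum_k\ell_k\sum_k\ell'_k\Big).
 \label{dual}
\end{equation}
The condensates $1\mapsto s\epsilon_1$, $\omega\mapsto t\epsilon_2$ and $1\mapsto s\omega$ contribute
to $Q$, respectively,
$$
 2s^2\Big(h_1^2+\sum_{k\ne1}|h_{k1}|^2\Big),\qquad
 2t^2\Big((h_2-\sigma)^2+\sum_{k\ne2}|h_{k2}|^2\Big),\qquad 2s^2\sigma^2 .
$$
A term $2s^2|h_{kl}|^2$ gives a complex vector boson $W$ with $m_W^2=\kappa s^2$. A single term
$2s^2\ell^2$ gives a neutral one with $m_Z^2=2s^2\langle\ell,\ell\rangle$. With $m_H^2=4s^2$ we
obtain:
\begin{quote}\em
Up to duality, the rigid phases of the $U(n)$ model are the following.
\end{quote}
$$
\begin{array}{l|l|l|l}
 \text{condensate}&n&G_0&m_W^2:m_Z^2:m_H^2\\ \hline
 \bw^0\to\bw^1&\text{any}&U(n-1)&(n+1):2n:2^n(n+1)\\
 \bw^n\to\bw^1&\text{even}&U(1)\times SU(n-1)&(n+1):4(n-1):2^n(n+1)\\
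 \bw^0\to\bw^n&\text{odd}&SU(n)&\text{(no $W$)}:2n:2^n(n+1)\\
 \bw^0\oplus\bw^n\to\bw^1&\text{even},\ \ge4&U(1)\times SU(n-2)&\text{see below}
\end{array}
$$
Each phase occurs on an open set of central charges. It suffices to make the sums of the paired
charges positive and all other charges sufficiently negative. For $n=2$ the first two lines are dual
to each other and give $3:4:12$.

In the last line, $2s^2=c_0+c_1$ and $2t^2=c_n+c_1$, and the radial modes have masses $2s$ and $2t$.
There are $n-2$ complex vector bosons of squared mass $\kappa s^2$, as many with $\kappa t^2$, and one
with $\kappa(s^2+t^2)$. The squared masses of the two neutral ones are the eigenvalues of
$$
 \frac{2\kappa}{n+1}\begin{pmatrix}ns^2&2st\\ 2st&2(n-1)t^2\end{pmatrix}.
$$

\section{The $U(3)\times U(2)$ Higgs Model}
Both sides of the alternative occur on one exterior bundle that also carries the gluons. Take
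$E=\bw(\CC^3\oplus\CC^2)$ and $G=U(3)\times U(2)$. This space appears in [6][7] with the Higgs field
confined to one doublet; here we admit all of its 256 complex components. There are twelve central
charges $c_{pq}$, one for each $\bw^{pq}=\bw^p\CC^3\otimes\bw^q\CC^2$. Let $c_{00}$ and $c_{32}$ be the
largest even and odd charges, with positive sum. Charges not mentioned below are taken generic and
sufficiently negative, so that $\cR=0$.

First let $c_{02}<c_{00}$, $c_{01}<c_{32}$, and $c_{02}+c_{01}=2t^2>0$. Then $r=2$, and a ground state is
$$
 1\mapsto s\,\omega,\qquad \epsilon_4\wedge\epsilon_5\mapsto t\,\epsilon_5,\qquad 2s^2=c_{00}+c_{32}.
$$
The manifold $\cV=S^1\times S^3$ is one gauge orbit, and the lighter radial mode has $m_H=2t$. Setting
$t$ to zero restores $G_1=S(U(3)\times U(2))$, the gauge group of the standard model. Since $E$ contains
eight doublets, $N=8$.

Next let $c_{01}=c_{32}$, and let $c_{02}$ be very negative. Then $r=1$, and $\cV$ is a sphere $S^5$ in
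$\bw^{32}\oplus\bw^{01}$. Up to gauge its points are
$$
 1\mapsto s\,\omega+t\,\epsilon_5,\qquad 2(s^2+t^2)=c_{00}+c_{32}.
$$
For $st\ne0$ the gauge orbit has dimension four. Exactly one physical scalar is massless, and we are in
case (1). At $t=0$ the residual group is that of the standard model, and the massless physical scalars
form one colourless doublet of hypercharge $\frac12$. This is the first case of (\ref{bc}).

In both phases $Q=2s^2\sigma^2+2t^2(h_l^2+|h_{45}|^2)$, with $l=4$ in the first and $l=5$ in the second.
From (\ref{dual}) with $n=5$, the gluons and the photon are massless, $m_W^2=t^2/8$, and the squared
masses of $Z$ and a second neutral boson $Z'$ are the eigenvalues of
$$
 \frac1{24}\begin{pmatrix}5s^2&st\\ st&5t^2\end{pmatrix}.
$$
As $t/s\to0$ we find $m_Z^2/t^2\to1/5$, which corresponds to the familiar value $\sin^2\theta=3/8$ [14].
In this limit the two phases give
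\begin{equation}
 m_W^2:m_Z^2:m_H^2=5:8:160\qquad\text{and}\qquad m_W^2:m_Z^2:m_H^2=5:8:0 .
\end{equation}

All our results are classical. To compare them with experiment, one has to impose (\ref{bc}) at the
scale of the heavy fields and let the couplings run. According to the three-loop analysis of the
standard model in [15], $\lambda=0.126$ and $g=0.648$ at the top mass, so that $8\lambda/g^2=2.40$. For
the central inputs used there, the ratio decreases with energy, passes through zero near $10^{10}$ GeV,
and stays negative up to the Planck mass. The position of the zero depends strongly on the top mass.
The values $4,8,12,\dots$ are never reached.

Hence, if the standard model holds up to the matching scale and threshold corrections are neglected,
the observed Higgs mass excludes case (2) for every group and every superbundle at once. It is
compatible with case (1), and then calls for a $Z'$ boson near the scale where $\lambda$ vanishes. As
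in [13], the physical Higgs mass is generated by the running below that scale.

We do not offer the second phase as a finished theory, nor as a precision prediction of $m_H$. The
equality $c_{01}=c_{32}$ is the usual fine-tuning of the weak scale and has to be readjusted once loops
are included. The three gauge couplings obey the relations of $SU(5)$, which the standard model does
not satisfy at any single scale. They can be changed by adding summands of very negative central charge
to $E$, since this alters $q$ and leaves $\cV$ untouched. Fermions and their threshold corrections have
not been treated. Finally, the alternative depends on the action (\ref{S}) with an unrestricted Higgs
field on a complex superbundle. It does not contradict the intermediate ratios of [5][7], but shows
that no enlargement of the group or the bundle can replace the restriction made there.

\section*{References}
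\begin{enumerate}
\item Y.\ Ne'eman, Phys.\ Lett.\ {\bf B81}, 190 (1979)\newline
      D.\ B.\ Fairlie, Phys.\ Lett.\ {\bf B82}, 97 (1979)
\item D.\ Quillen, Topology {\bf 24}, 89 (1985)
\item Y.\ Ne'eman, S.\ Sternberg, Proc.\ Nat.\ Acad.\ Sci.\ USA {\bf 87}, 7875 (1990)\newline
      R.\ Coquereaux, G.\ Esposito-Far\`ese, G.\ Vaillant, Nucl.\ Phys.\ {\bf B353}, 689 (1991)
\item G.\ Roepstorff, Superconnections and the Higgs Field, J.\ Math.\ Phys.\ {\bf 40}, 2698 (1999),
      hep-th/9801040
\item G.\ Roepstorff, Superconnections and Matter, hep-th/9801045
\item G.\ Roepstorff, Ch.\ Vehns, Towards a Unified Theory of Gauge and Yukawa Interactions,
      hep-ph/0006065
\item M.\ Dubois-Violette, I.\ Todorov, arXiv:2003.06591\newline
      I.\ Todorov, arXiv:2010.15621
\item U.\ Aydemir, D.\ Minic, C.\ Sun, T.\ Takeuchi, arXiv:1409.7574
\item A.\ H.\ Chamseddine, A.\ Connes, JHEP {\bf 09}, 104 (2012)
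\item M.\ Paschke, hep-th/9703043
\item L.-F.\ Li, Phys.\ Rev.\ {\bf D9}, 1723 (1974)\newline
      J.\ von Neumann, Tomsk Univ.\ Rev.\ {\bf 1}, 286 (1937)\newline
      F.\ C.\ Kirwan: Cohomology of Quotients in Symplectic and Algebraic Geometry, Princeton
      University Press 1984
\item S.\ Weinberg, Phys.\ Rev.\ Lett.\ {\bf 29}, 1698 (1972)
\item A.\ Hebecker, A.\ K.\ Knochel, T.\ Weigand, JHEP {\bf 06}, 093 (2012)\newline
      L.\ J.\ Hall, K.\ Harigaya, arXiv:1803.08119
\item H.\ Georgi, H.\ R.\ Quinn, S.\ Weinberg, Phys.\ Rev.\ Lett.\ {\bf 33}, 451 (1974)
\item D.\ Buttazzo, G.\ Degrassi, P.\ P.\ Giardino, G.\ F.\ Giudice, F.\ Sala, A.\ Salvio,
      A.\ Strumia, JHEP {\bf 12}, 089 (2013), arXiv:1307.3536
\end{enumerate}
\end{document}
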